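# Atomic dissipation and uniform length bounds for singularly perturbed gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $\varepsilon\downarrow0$ of $\varepsilon u'+\partial E_t(u)\ni0$ in a Hilbert space. Agostiniani, Rossi and Savaré proved pointwise compactness when the critical set is totally disconnected at all but countably many times. They proved that the limiting dissipation is atomic when the space-time critical set is countably $\mathcal H^1$-rectifiable. We show that $\mathcal H^2$-rectifiability suffices for atomicity, and that smooth Fredholm energies need no hypothesis on the critical set. For analytic Fredholm energies, and for definable energies in finite dimension, we bound the length of the trajectories uniformly in $\varepsilon$. This gives compactness even when continua of critical points are present at every time. Three examples show that the results are sharp.

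## 1. Setting and known results

Let $H$ be a separable Hilbert space and $\mathcal D\subset H$ a convex set. Let $E:[0,T]\times\mathcal D\to\mathbb R$, extended by $+\infty$. As in [ARS], we always assume:

**(E)** The sublevels $\Sigma_\rho=\{(t,u):E_t(u)\le\rho\}$ are compact. The power $P_t(u)=\partial_tE_t(u)$ exists, is continuous in $u$ on sublevels, and satisfies $|P|\le C(E-\min E+1)$. For some $\lambda>0$, every $E_t+\frac\lambda2\|\cdot\|^2$ is convex.

Write $\partial E_t$ for the Fréchet subdifferential, and $|\partial E_t|(u)\in[0,\infty]$ for the least norm of its elements (the slope). Put
$$C(t)=\{u:0\in\partial E_t(u)\},\qquad \mathbf C=\{(t,u):u\in C(t)\}.$$
By [ARS, §3], the subdifferential has closed graph, the chain rule holds along Lipschitz curves with bounded slope, and
$$E_t(v)\ge E_t(u)-\tfrac\lambda2\|v-u\|^2\qquad(u\in C(t),\ v\in\mathcal D).\tag{1}$$
Each datum in $\mathcal D$ generates a unique solution $u_\varepsilon$ of $\varepsilon u'+\partial E_t(u)\ni0$. It stays in a sublevel determined by its initial energy. Its energy is absolutely continuous, and almost everywhere
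$$\tfrac{d}{dt}E_t(u_\varepsilon)=P_t(u_\varepsilon)-\varepsilon\|u_\varepsilon'\|^2,\qquad |\partial E_t|(u_\varepsilon)\le\varepsilon\|u_\varepsilon'\|.\tag{2}$$
A sequence $u_{\varepsilon_n}$ with $\varepsilon_n\downarrow0$ is *well prepared* if $u_{\varepsilon_n}(0)\to u_0\in\mathcal D$ and $E_0(u_{\varepsilon_n}(0))\to E_0(u_0)$.

A *Dissipative Viscosity (DV) solution* [ARS, §4] is a Borel curve $u$ in a sublevel, together with a finite measure $\mu\ge0$ whose set of atoms we call $J$. With $e(t)=E_t(u(t))$ and $p(t)=P_t(u(t))$, it satisfies
$$u(t)\in C(t),\qquad e(t)+\mu([s,t])=e(s)+\int_s^tp\qquad(s\le t,\ \ s,t\notin J).\tag{3}$$
The definition also requires continuity modulo connected components of $C(t)$ outside $J$, and jump conditions on $J$. Our proofs use only (3). The solution is *balanced* (a Balanced Viscosity solution) if $\mu$ is purely atomic.

Consider the condition

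**(C)** $E_t(C(t))$ is Lebesgue null for every $t$.

Theorems 1 and 2 of [ARS] give the following.

- **(K1)** Under (C), a DV solution starts from every $u_0\in\mathcal D$. Every pointwise limit on $[0,T]$ of a well-prepared sequence is a DV solution.
- **(K2)** Assume (C), and let $C(t)$ be totally disconnected for all but countably many $t$ in a set $A$. Then every well-prepared sequence has a subsequence converging pointwise on $A$.
- **(K3)** If $\mathbf C$ is countably $\mathcal H^1$-rectifiable, then (C) holds, (K2) applies to $A=[0,T]$, and every DV solution is balanced.

For Fredholm energies, [ARS] obtains (C) when the Hessians have kernels of dimension at most one. It obtains (K3) under transversality conditions, which hold after a generic linear perturbation.

Earlier finite-dimensional results assume transversality [Z] or isolated critical points [AR]. Atomicity was proved in [AR] under a one-sided Łojasiewicz-type inequality. It was proved in [AFKS], for evolutions in a quotient of a locally compact space, under a similar inequality and with well-separated critical components. Such inequalities can fail for $C^\infty$ energies.

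## 2. New results

### Atomicity

A set is *countably $\mathcal H^2$-rectifiable* if countably many Lipschitz images of $[0,1]^2$ cover it up to an $\mathcal H^2$-null set.

A *chart* is a $C^1$ function $f(t,x)$ on a relatively open subset of $[0,T]\times\mathbb R^d$, $d\ge1$, whose $x$-derivatives of order at most $d$ exist and are jointly continuous. It *represents* $(t,u)\in\mathbf C$ if, for some $x$,
$$f(t,x)=E_t(u),\qquad\partial_tf(t,x)=P_t(u),\qquad\nabla_xf(t,x)=0.$$

**Theorem A.** *Suppose there are a countably $\mathcal H^2$-rectifiable set $S\subset H$ and countably many charts such that each $(t,u)\in\mathbf C$ either has $u\in S$ or is represented by one of the charts. Then (C) holds and every DV solution is balanced. In particular, a balanced solution starts from every $u_0\in\mathcal D$.*

For infinite-dimensional smooth energies we use this setting.

**(F)** $X$ is a separable Banach space, continuously and densely embedded in $H$. A Banach space $Y$ embeds continuously in $X^*$ and separates the points of $X$. An open set $O\subset X$ contains every $C(t)$. Moreover $E\in C^1([0,T]\times O)$, $G:=D_uE\in C^1([0,T]\times O;Y)$, and $D_uG:X\to Y$ is Fredholm of index zero at each point of $\mathbf C$.

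**Corollary A′.** *Theorem A applies in each of the following cases.*

1. *$\mathbf C$ is countably $\mathcal H^2$-rectifiable.*
2. *$\dim H\le2$.*
3. *$H=\mathbb R^d$ and $E\in C^d([0,T]\times\mathbb R^d)$.*
4. *(F) holds and, near each critical point with $\dim\ker D_uG=d$, the $u$-derivatives of $G$ of order at most $d-1$ exist and are jointly continuous. This is automatic for $d\le2$.*

### Compactness

"Definable" refers to an o-minimal structure on the real field [vdD, DM]. Examples are the semialgebraic sets and the structure $\mathbb R_{\rm an}$, which contains all analytic functions restricted to compact boxes.

A *contact set* is a bounded definable set $Z$ of points
$$z=(t,e,p,\sigma,x)\in[0,T]\times\mathbb R\times\mathbb R\times[0,\infty)\times\mathbb R^n$$
such that, for some constant $\Lambda$,
$$|\dot e-p\,\dot t|\le\Lambda\sigma|\dot z|\quad\text{along every definable $C^1$ curve in $Z$}.\tag{4}$$
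We call $E$ *tame* if for every $\rho$ there is a contact set $Z$ with the following property: for each $(t,u)\in\Sigma_\rho$, it contains a point $(t,E_t(u),P_t(u),\sigma,x)$ with $\sigma\le|\partial E_t|(u)$.

**Theorem B.** *Let $E$ be tame.*

1. *For each $\rho$ there is $C_\rho$ such that*
$$\int_0^T\|u_\varepsilon'\|\,dt\le C_\rho\qquad\text{for all }\varepsilon>0\text{ and all data with }E_0(u_\varepsilon(0))\le\rho.$$
2. *(C) holds, and the measure $\mu$ of every DV solution is a finite sum of Dirac masses.*
3. *Every well-prepared sequence has a subsequence converging at every $t\in[0,T]$ to a balanced solution.*

*Assertions 2 and 3 also hold for the energy $E_{\ell(t)}$ whenever $\ell\in C^1([0,T'];[0,T])$ is piecewise strictly monotone.*

**Theorem C.** *The energy is tame in each of the following cases.*

- **(a)** *$H=\mathbb R^d$ and every restriction $E|_{\Sigma_\rho}$ is definable. No smoothness in $u$ is required.*
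- **(b)** *(F) holds, $E$ and $G$ are analytic near $[0,T]\times O$, and $H\subset Y$ continuously. In addition, every sequence in a sublevel with slopes tending to zero has a subsequence that lies and converges in $\mathbb R\times X$ (the Palais–Smale condition).*
- **(c)** *$H=L^2(-L,L)$ with any $L>0$, $t$ ranges in any compact interval, and*
$$E_t(u)=\int_{-L}^L\big(\tfrac12|u'|^2-\tfrac12u^2-tu\big),\qquad\mathcal D=\{u\in H^1_0:|u|\le1\}.$$

Part (c) and Theorem B settle the double-obstacle problem of [ARS, §10] for all the loadings considered there and for every $L$. This includes the regime $2L>3\pi$, where (K2) and (K3) do not apply on $[0,T]$.

**Corollary D.** *Let $\Omega\subset\mathbb R^n$ be bounded and open, $n\le3$, and consider*
$$\varepsilon\partial_tu=\Delta u-u^3+u+\ell(t),\qquad u|_{\partial\Omega}=0.$$
*For every $\ell\in C^1([0,T];L^2(\Omega))$, DV solutions exist and all are balanced. If $\ell$ is analytic near $[0,T]$, all conclusions of Theorem B hold.*

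In [ARS], compactness and atomicity for this equation are proved for $C^3$ loads after adding a generic perturbation.

Section 6 shows three limits on further improvement. Finite $\mathcal H^2$-measure cannot replace $\mathcal H^2$-rectifiability. The class $C^{d-1}$ cannot replace $C^d$ for $d\ge3$. The class $C^\infty$ cannot replace analyticity in the compactness statement.

## 3. Proof of Theorem A

The first lemma is a variant of the planar $C^{1,1}$ Morse–Sard theorem (cf. [B]).

**Lemma 1.** *If $S$ is countably $\mathcal H^2$-rectifiable and $g:S\to\mathbb R$ satisfies $|g(u)-g(v)|\le K\|u-v\|^2$, then $g(S)$ is null.*

*Proof.* Such a function maps $\mathcal H^2$-null sets to null sets. Composing with a Lipschitz map and extending by continuity, we may assume that $S$ is a closed subset of $[0,1]^2$.

Fix $n$. Call a dyadic square *full* if each of its $n^2$ equal subsquares meets $S$. By Lebesgue's density theorem, the maximal full squares cover almost all of $S$. In a full square of side $r$, any two points of $S$ are joined by a chain in $S$ with at most $2n$ steps, each of length at most $3r/n$. So $g$ oscillates by at most $18Kr^2/n$ there. Summing gives $|g(S)|\le18K/n$. Let $n\to\infty$. ∎

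Next we prove a Sard theorem for families that are only Lipschitz in the parameter. It uses Yomdin's method of polynomial approximation [Y]. A *singular zero* of a function is a point where the function and its gradient vanish.

Let $Q_0=[0,1]^d$. Let $\Delta$ be the set of polynomials $q$ of degree at most $d$ that have a singular zero in $Q_0$ and satisfy $\sup_{Q_0}|q|\le1$.

**Lemma 2.** *There are a constant $K$ and a finite cover $\Delta_1,\dots,\Delta_N$ of $\Delta$ such that*
$$|q(0)-\tilde q(0)|\le K\operatorname{osc}_{Q_0}(q-\tilde q)\qquad(q,\tilde q\in\Delta_i).$$

*Proof.* Write $q=\bar q+q(0)$. Oscillation is a norm on the polynomials vanishing at $0$. If $q\in\Delta$, then $-q(0)$ is one of the finitely many critical values of $\bar q$. By semialgebraic choice and cell decomposition, $\Delta$ is therefore a finite union of graphs $\{\bar q+c(\bar q):\bar q\in V\}$. Here $V$ is a bounded semialgebraic $C^1$ manifold on which both $c$ and a chosen singular zero $x(\bar q)\in Q_0$ are $C^1$.

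Differentiate $\bar q(x(\bar q))+c(\bar q)=0$ in a tangent direction $h$. Since $\nabla\bar q(x(\bar q))=0$, we get
$$|dc(h)|=|h(x(\bar q))|\le\operatorname{osc}_{Q_0}h.$$
By the quasi-convex decomposition theorem [KP], $V$ is a finite union of sets in which any two points are joined by a piecewise $C^1$ arc of length at most a constant times their distance. Integrate $dc$ along these arcs. ∎

Put $\delta_d=1/(2+4K)$.

**Lemma 3.** *Let $Q\subset\mathbb R^d$ be a closed cube and $A\subset\mathbb R$. Let $(g_a)_{a\in A}$ be relatively compact in $C^d(Q)$. Suppose that each $g_a$ has a singular zero $x_a\in Q$ and that*
$$\sup_Q|g_a-g_b-(a-b)|\le\delta_d|a-b|\qquad(a,b\in A).$$
*Then $A$ is null.*

*Proof.* Divide $Q$ into $n^d$ equal cubes, and assign to $a$ a cube containing $x_a$. On that cube, $g_a$ differs from its degree-$d$ Taylor polynomial at $x_a$ by at most $\eta_n=o(n^{-d})$, uniformly in $a$. Rescale the cube to $Q_0$. For large $n$, the polynomial becomes an element $q_a\in\Delta$.

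If $a,b$ are assigned the same cube and $q_a,q_b$ lie in the same $\Delta_i$, then
$$(1-\delta_d)|a-b|-2\eta_n\le|q_a(0)-q_b(0)|\le K(2\delta_d|a-b|+4\eta_n).$$
Hence $|a-b|\le(4+8K)\eta_n$. So $A$ is covered by $Nn^d$ sets of diameter $o(n^{-d})$. ∎

*Proof of Theorem A.* By (1) and Lemma 1, $E_t(C(t)\cap S)$ is null. The other critical values of $E_t$ are critical values of countably many functions $f(t,\cdot)$, each of class $C^d$ in its $d$ variables. They form a null set by the Morse–Sard theorem. Thus (C) holds, and (K1) gives existence.

Let $u$ be a DV solution. Put $m(t)=\mu([0,t])$, and let $\mu_{\rm d}$ be the nonatomic part of $\mu$. Let $\Theta$ be the set of $t\in(0,T)\setminus J$ such that either

- $m'(t)=+\infty$, or
- $0<m'(t)<\infty$ and $t$ is a Lebesgue point of $p$.

By the differentiation theorems of Lebesgue and de la Vallée Poussin, $\mu_{\rm d}$ is concentrated on $\Theta$. Since $p$ is bounded, (3) gives, for $t\in\Theta$ and $s\to t$ with $s\notin J$,
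$$\begin{gathered}|s-t|=O(|m(s)-m(t)|),\\ e(s)-e(t)-p(t)(s-t)=-(1+o(1))\,(m(s)-m(t)).\end{gathered}\tag{5}$$

We have $\mu\{t\notin J:m(t)\in[a,b]\}\le b-a$. So a set $B\subset\Theta$ is $\mu$-null whenever $m(B)$ is Lebesgue null. We cover $\Theta$ by countably many such sets.

*Times with $u(t)\in S$.* For $s\notin J$, inequality (1) at $(s,u(s))$ gives
$$e(s)-\tfrac\lambda2\|u(t)-u(s)\|^2\le E_s(u(t))=e(t)+p(t)(s-t)+o(|s-t|).$$
By (5), there is $r(t)>0$ such that
$$m(t)-m(s)\le\lambda\|u(t)-u(s)\|^2\qquad(s\in(t-r(t),t)\setminus J).$$
Split these times into countably many sets $B$ with $\operatorname{diam}B<\inf_Br$. On each $B$ we have $m=g\circ u$, where $g$ satisfies the hypothesis of Lemma 1 on $u(B)\subset S$. Hence $m(B)$ is null.

*Times at which $(t,u(t))$ is represented by a given chart $f$, at a point $x_t$.* Put $g^s=f(s,\cdot)-e(s)$. By (5), as $(s,x)\to(t,x_t)$ with $s\notin J$,
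$$g^s(x)-g^t(x)=\int_t^s\big(\partial_tf(r,x)-p(t)\big)dr+(1+o(1))\,(m(s)-m(t)).$$
The integral is $o(|s-t|)$, because $\partial_tf(t,x_t)=p(t)$. Fix a countable neighbourhood basis of compact boxes $I\times Q$ in the domain of $f$, with $Q$ a cube. One of these boxes contains $(t,x_t)$ and satisfies
$$\sup_Q|g^s-g^t-(m(s)-m(t))|\le\delta_d|m(s)-m(t)|\qquad(s\in I\setminus J).$$
Let $B$ be the set of times assigned to a given box. For each $a\in m(B)$, choose $t\in B$ with $m(t)=a$ and put $g_a=g^t$. This family is relatively compact in $C^d(Q)$, since $f$ is a chart and $e$ is bounded. By Lemma 3, $m(B)$ is null.

Therefore $\mu_{\rm d}=0$. ∎

## 4. Proof of Theorem B

We use three standard facts about o-minimal structures [vdD, DM].

- Objects defined by first-order formulas from definable ones, such as suprema and derivatives, are definable.
- A definable family of nonempty sets has a definable selection.
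- Finitely many definable sets and functions admit a compatible finite $C^1$ cell decomposition.

In particular, take a definable family $(h_a)$ of functions of one variable. The domain of each member splits into a uniformly bounded number of points and intervals, and $h_a$ is $C^1$ and monotone on each interval. Then $\int|h_a'|$ is a sum of boundedly many differences of one-sided limits. Hence:

**(O)** If the $h_a$ are uniformly bounded, then $\int|h_a'|$ is a bounded definable function of $a$.

The next lemma abstracts Kurdyka's talweg argument [K]. A related use for sweeping processes appears in [DD].

**Lemma 4.** *Let $W_a\subset\mathbb R\times\mathbb R^n$ be a definable family of uniformly bounded sets, and $r_a:W_a\to[0,\infty]$ a definable family of functions. Suppose that, with a fixed constant $C$,*
$$r_a(t,w(t))\le C|w'(t)|$$
*for every definable $C^1$ map $w$ on an open interval with graph in $W_a$. Put $\kappa_a(t)=\sup_wr_a(t,w)$, with $\sup\emptyset=0$. Then $\sup_a\int\kappa_a<\infty$. In particular, the definable function $\kappa_a$ is finite outside a finite set.*

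*Proof.* Where $\kappa_a(t)>0$, choose $w$ definably in $(a,N,t)$, $N\in[1,\infty)$, with $r_a(t,w)\ge\frac12\min(\kappa_a(t),N)$. The hypothesis and (O) bound $\int\min(\kappa_a,N)$ independently of $a$ and $N$. Let $N\to\infty$. ∎

A finite union of contact sets is a contact set, after padding $x$ with zeros. Indeed, a definable curve lies piecewise in one of them. Also, a bounded definable set on which $\sigma$ is a positive constant is a contact set.

**Proposition 5.** *Let $Z$ be a contact set. There are a constant $C$ and a definable integrable function $k:[0,T]\to[1,\infty)$ with the following property.*

*Let $\varepsilon>0$, let $I$ be a compact interval, and let $\ell\in C^1(I;[0,T])$ be strictly monotone with $|\ell'|\le1$. Let $e$ be absolutely continuous on $I$, and let $v\ge0$ be measurable. Suppose that at almost every time there is a point $(\ell,e,p,\sigma,x)\in Z$ with*
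$$\sigma\le\varepsilon v,\qquad e'=p\ell'-\varepsilon v^2.\tag{6}$$
*Then $\int_Iv\le C+\int_Ik\circ\ell$.*

*Proof.* Choose $R=[0,T]\times[-M,M]$ containing the $(t,e)$-projection of $Z$. Enlarge $Z$ by the points $(t,e,0,1,0)$ with $(t,e)\in R$. In this proof, subscripts $t$ and $e$ denote partial derivatives.

**Step 1: a desingularizing function.** Let $\omega(t,e)$ be the infimum of $\sigma$ over the points of $Z$ above $(t,e)$. Along a curve with $t$ fixed and parametrized by $e$, (4) gives
$$1/\sigma\le\Lambda|\dot z|.\tag{7}$$
Apply Lemma 4 with parameter $t$ and variable $e$. It shows that each $\omega(t,\cdot)$ has finitely many zeros.

Where $\omega>0$, choose definably a point $\zeta(t,e)\in Z$ above $(t,e)$ with $\sigma\le2\omega$. Define
$$y(t,e)=2\Lambda\sum_i\int_{-M}^e|\partial_e\zeta^i(t,r)|\,dr,$$
where the $\zeta^i$ are the coordinates of $\zeta$. By (O), $y$ is bounded and definable. Let $D$ be a dense open definable subset of the interior of $R$ on which $\omega>0$ and $\zeta,y$ are $C^1$. By (7), $y_e\ge1/\omega$ on $D$. Thus
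$$\sigma y_e\ge1\quad\text{at all points of $Z$ above $D$}.\tag{8}$$

**Step 2: its time derivative.** Take a definable $C^1$ curve in $Z$ above $D$, parametrized by $t$. Along it, $y_t+py_e=\dot y-y_e(\dot e-p)$. By (4) and (8),
$$\frac{|y_t+py_e|}{\sigma y_e}\le|\dot y|+\Lambda|\dot z|.$$
Apply Lemma 4 with $w=(z,y)$, and remove finitely many vertical lines from $D$. We obtain a definable integrable function $k:[0,T]\to[1,\infty)$ such that
$$|y_t+py_e|\le k(t)\,\sigma y_e\quad\text{at all points of $Z$ above $D$}.\tag{9}$$

**Step 3: truncation at the viscous scale.** Put
$$\varphi(t,e)=\int_{-M}^e\min\Big\{y_e(t,r),\frac1{\varepsilon k(t)}\Big\}dr.$$
Split the integral according to which term is smaller. Then (O) shows that $\varphi$ is definable in $(\varepsilon,t,e)$. Also $0\le\varphi\le\sup y$, and $\varphi$ is $1/\varepsilon$-Lipschitz in $e$.

Take a $C^1$ cell decomposition in the variables $(\varepsilon,t,e)$, compatible with $D$ and $\varphi$. For each $\varepsilon$, it divides $R$ by vertical lines into at most $N$ strips. Each strip consists of at most $N$ graphs $e=c_j(t)$ and the open bands between them. The number $N$ does not depend on $\varepsilon$. The bands lie in $D$. The functions $c_j$ and $h_j(t)=\varphi(t,c_j(t))$ are $C^1$, and $\varphi$ is $C^1$ on each band.

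On the bands, put $\theta=\varphi_e/y_e\in(0,1]$ and $b=\varphi_t-\theta y_t$. Along any $C^1$ curve $(t,e(t))$ in a band, $b=\dot\varphi-\theta\dot y$. Lemma 4, with parameter $\varepsilon$ and $w=(e,y,\varphi)$, gives $|b|\le\beta_\varepsilon(t)$ with $\sup_\varepsilon\int\beta_\varepsilon<\infty$. Combining this with (9),
$$|\varphi_t+p\varphi_e|\le\beta_\varepsilon(t)+k(t)\,\sigma\varphi_e\quad\text{on $Z$ above the bands}.\tag{10}$$

Along a definable $C^1$ curve in $Z$ above a graph, parametrized by $t$, (4) reads $|c_j'-p|\le\Lambda\sigma|\dot z|$. Apply Lemma 4 to $|c_j'-p|/\sigma$, with $0/0=0$. We obtain $\gamma_\varepsilon$ with $\sup_\varepsilon\int\gamma_\varepsilon<\infty$ such that, for all but finitely many $t$,
$$|c_j'(t)-p|\le\gamma_\varepsilon(t)\,\sigma<\infty\quad\text{on $Z$ above the graph of $c_j$}.\tag{11}$$
By (O), the integral of $g_\varepsilon=\beta_\varepsilon+\gamma_\varepsilon+\sum_j|h_j'|$ is bounded independently of $\varepsilon$.

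**Step 4: absolute continuity.** The function $\varphi$ is continuous on each strip, since it is Lipschitz in $e$ and continuous on each cell. Taking $(p,\sigma)=(0,1)$ in (10) gives $|\varphi_t|\le\beta_\varepsilon+1/\varepsilon$ on the bands. All but finitely many horizontal lines meet the graphs in finite sets. Integrating along these lines and using continuity, we get, within a strip and for $t\le\tilde t$,
$$|\varphi(\tilde t,\tilde e)-\varphi(t,e)|\le\int_t^{\tilde t}(\beta_\varepsilon+1/\varepsilon)+|\tilde e-e|/\varepsilon.$$
Hence $\Phi(\tau)=\varphi(\ell(\tau),e(\tau))$ is absolutely continuous on each of the at most $N$ intervals where $\ell$ lies in a strip. These intervals cover $I$ up to a finite set.

**Step 5: the Lyapunov inequality.** We claim that almost everywhere
$$\Phi'+v\le k(\ell)+g_\varepsilon(\ell)|\ell'|.\tag{12}$$

When $(\ell,e)$ lies in a band, (6) and (10) give
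$$\Phi'=(\varphi_t+p\varphi_e)\ell'-\varepsilon v^2\varphi_e\le\beta_\varepsilon|\ell'|+\varepsilon v\varphi_e\,(k-v).$$
Now $\varepsilon v\varphi_e=\min\{\varepsilon vy_e,\,v/k\}$, and $\varepsilon vy_e\ge1$ by (6) and (8). So $\varepsilon v\varphi_e\ge1$ if $v\ge k$, and $\varepsilon v\varphi_e\le1$ if $v\le k$. In both cases
$$\varepsilon v\varphi_e\,(k-v)\le k-v,$$
which gives (12).

At almost every time with $e=c_j(\ell)$, we have $e'=c_j'(\ell)\ell'$ and $\Phi'=h_j'(\ell)\ell'$. By (6) and (11),
$$\varepsilon v^2=(p-c_j')\ell'\le\gamma_\varepsilon\,\varepsilon v\,|\ell'|.$$
Thus $v\le\gamma_\varepsilon|\ell'|$, and (12) holds again.

Integrating (12) gives
$$\int_Iv\le N\sup y+\int_0^Tg_\varepsilon+\int_Ik\circ\ell.\qquad∎$$

*Proof of Theorem B.* Assertion 1 is Proposition 5 with $\ell(t)=t$ and $v=\|u_\varepsilon'\|$. Hypothesis (6) follows from (2) and tameness.

For assertion 2, fix a sublevel. Its critical points correspond to points of $Z$ with $\sigma=0$. By Step 1, they give finitely many critical values at each time. Hence (C) holds.

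These points of $Z$ do not lie above $D$. Use the decomposition of Step 3 for $\varepsilon=1$, together with (11). After removing finitely many times, each remaining open interval carries $C^1$ functions $c_1<\dots<c_q$ such that a DV solution in the sublevel satisfies
$$(e(t),p(t))=\big(c_{j(t)}(t),c_{j(t)}'(t)\big)\qquad(t\notin J)$$
for some index $j(t)$. By (3), the restriction of $e$ to the complement of $J$ has one-sided limits everywhere, with $e(t+)\le e(t-)$. So $j$ is locally constant on each side of every point, and it is nonincreasing. It therefore changes finitely often. Where it is constant, (3) gives $\mu=0$. This proves assertion 2.

The trajectories lie in a compact set and have uniformly bounded variation. Helly's theorem gives a subsequence converging everywhere. By (K1) and assertion 2, its limit is balanced.

For the energy $E_{\ell(t)}$, rescale time so that $|\ell'|\le1$. The proof of assertion 2 applies with $c_j\circ\ell$ in place of $c_j$. Since $k$ is definable, $k\circ\ell$ is locally bounded outside a finite set of times. Add the turning points of $\ell$ to this set. Proposition 5 bounds the variation uniformly on each compact interval avoiding it. Helly's theorem, a diagonal argument, and a further extraction at the exceptional times give assertion 3. ∎

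**Remark.** Theorem B combines with (K2). Assume (C). Suppose that all but countably many times either have totally disconnected $C(t)$ or have a neighbourhood on which $E$ is tame. Apply Helly's theorem on the open set of times of the second kind, and (K2) on its complement. This gives a subsequence converging everywhere to a DV solution.

## 5. Verification of the hypotheses

### Lyapunov–Schmidt reduction

Assume (F) and fix $(t_0,u_0)\in\mathbf C$. Put $A=D_uG(t_0,u_0)$. Choose a basis $n_1,\dots,n_d$ of $\ker A$, and $y_i\in Y$ with $\langle y_i,n_j\rangle=\delta_{ij}$. Define
$$\Psi_t(u,a)=\Big(G(t,u)-\sum_ia_iy_i,\ \big(\langle y_i,u-u_0\rangle\big)_i\Big)\in Y\times\mathbb R^d.$$

The derivative of $\Psi_{t_0}$ at $(u_0,0)$ is Fredholm of index zero. It is also injective. Indeed, let $(v,a)$ lie in its kernel. Pairing $Av=\sum a_iy_i$ with $n_j$ and using the symmetry of $A$ gives $a=0$. Then $v\in\ker A$ and all $\langle y_i,v\rangle$ vanish, so $v=0$.

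The implicit function theorem gives a locally unique $C^1$ solution $(U,a)(t,x)$ of $\Psi_t(U,a)=(0,x)$. Put $f(t,x)=E_t(U(t,x))$. Since $G(t,U)=\sum a_iy_i$ and $\langle y_i,U-u_0\rangle=x_i$, we have
$$\nabla_xf=a,\qquad\partial_tf=P_t(U).\tag{13}$$

*Proof of Corollary A′.* In case 1, let $S$ be the projection of $\mathbf C$ to $H$. In case 2, take $S=H$. In case 3, $E$ is itself a chart.

In case 4, the function $a$ has jointly continuous $x$-derivatives up to order $d-1$. By (13), $f$ is a chart (add a dummy variable if $d=0$). Every nearby critical point has the form $(t,U(t,x))$ with $a(t,x)=0$, so $f$ represents it. As $X$ is separable, countably many such neighbourhoods cover $\mathbf C$. ∎

The use of such a reduction to obtain (C) alone goes back to Pohožaev [P].

### Tameness

It suffices to check tameness at points whose slope is at most some $s_0>0$. The other points of the sublevel are covered by adding a large box at the level $\sigma=s_0$.

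*Proof of Theorem C(a).* Take
$$Z=\{(t,E_t(u),P_t(u),|\partial E_t|(u),u):(t,u)\in\Sigma_\rho,\ |\partial E_t|(u)\le1\}.$$
This set is bounded, and it is definable from $E|_{\Sigma_{\rho+1}}$. The chain rule gives (4) with $\Lambda=1$. ∎

**Lemma 6.** *Suppose that for each $\rho$ there are constants $C,s_0>0$ and finitely many definable $C^1$ functions $f$ on compact boxes with the following property. For each $(t,u)\in\Sigma_\rho$ with slope $s\le s_0$, one of these functions satisfies, at some $x$,*
$$|E_t(u)-f(t,x)|\le Cs^2,\qquad|P_t(u)-\partial_tf(t,x)|+|\nabla_xf(t,x)|\le Cs.\tag{14}$$
*Then $E$ is tame.*

*Proof.* For each $f$, take the set of points
$$(t,\ f+\alpha\sigma^2,\ \partial_tf+\beta\sigma,\ \sigma,\ (x,\alpha,\beta))$$
with $0\le\sigma\le s_0$, $|\alpha|,|\beta|\le C$ and $|\nabla_xf|\le C\sigma$. Along a $C^1$ curve in this set,
$$\dot e-p\dot t=\nabla_xf\cdot\dot x+\dot\alpha\sigma^2+2\alpha\sigma\dot\sigma-\beta\sigma\dot t=O(\sigma|\dot z|).$$
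So it is a contact set. By (14), the union of these sets contains the required points, with $\sigma=s$. ∎

*Proof of Theorem C(b).* We use the reduction as in Simon's proof of the Łojasiewicz inequality [S]. Near a critical point $(t_0,u_0)$, the reduced function $f$ is analytic. It is therefore definable in $\mathbb R_{\rm an}$ on a small box.

Let $(t,u)$ be close to $(t_0,u_0)$ in $\mathbb R\times X$, with finite slope $s$. Every subgradient restricts to $G(t,u)$ on $X$, so $\|G(t,u)\|_Y\le Cs$. Put $x_i=\langle y_i,u-u_0\rangle$. Then
$$\Psi_t(u,0)-\Psi_t(U(t,x),a(t,x))=(G(t,u),0).$$
The local inverses of $\Psi_t$ are uniformly Lipschitz, so $\|u-U\|_X+|a|\le Cs$. Now (13), the local Lipschitz continuity of $P$, and Taylor's formula for $E_t$ at $u$ give (14).

By the Palais–Smale condition and closedness, $\mathbf C\cap\Sigma_\rho$ is compact in $\mathbb R\times X$. Cover it by finitely many such neighbourhoods. By the same two properties, these contain all points of $\Sigma_\rho$ with sufficiently small slope. Lemma 6 applies. ∎

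*Proof of Theorem C(c).* Divide $[-L,L]$ into $n$ intervals of length at most $1$. Let $\Pi$ be the $L^2$ projection onto the functions constant on each interval, a space we identify with $\mathbb R^n$. Define
$$f(t,x)=\min_{v\in\mathcal D}\Big\{E_t(v)+\tfrac12\|\Pi v-x\|^2\Big\}.$$
By the Poincaré–Wirtinger inequality, the quadratic part in $v$ satisfies
$$\tfrac12\|v'\|^2-\tfrac12\|v-\Pi v\|^2\ge\tfrac12(1-\pi^{-2})\|v'\|^2.$$
So the functional is uniformly convex, and its minimizer $U(t,x)$ is Lipschitz in $(t,x)$. Hence $f$ is $C^1$, with $\partial_tf=-\int U$ and $\nabla_xf=x-\Pi U$.

Let $u$ have finite slope $s$, and take $x=\Pi u$. The penalty and its gradient vanish at $u$. Uniform convexity then gives $\|u-U\|\le Cs$ and $0\le E_t(u)-f(t,x)\le Cs^2$. This proves (14), with $x$ in a fixed bounded set.

It remains to show that $f$ is definable. The minimizer solves a double-obstacle problem with bounded right-hand side, so $U\in C^1$ [KS]. On each partition interval, $U''+U$ equals a constant outside the contact set $\{|U|=1\}$.

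Suppose two contact points in one closed partition interval bound a free arc. On that arc, $U'$ solves $w''+w=0$ and has two zeros at distance less than $\pi$. So $U$ is constant there, a contradiction. Thus the contact set in each partition interval is connected or empty. On that interval, $U$ consists of at most three pieces of the form $a+b\cos+c\sin$.

We may therefore take the minimum defining $f$ over the elements of $\mathcal D$ of this form. They are parametrized by finitely many coefficients and break points, subject to conditions definable in $\mathbb R_{\rm an}$. The functional is a polynomial in $t$, $x$, these parameters, and the sines and cosines of the break points. So $f$ is definable, and Lemma 6 applies. ∎

*Proof of Corollary D.* Take $H=L^2$, $X=O=H^1_0$ and $Y=H^{-1}$. Condition (E) follows from Rellich's theorem and the semiconvexity of $(u^2-1)^2/4$. The map
$$G(t,u)=-\Delta u+u^3-u-\ell(t)$$
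is a continuous polynomial in $u$. Since $H^1_0\subset L^4$ compactly, $D_uG$ is a compact perturbation of the isomorphism $-\Delta$. So Corollary A′(4) applies.

Take a sequence in a sublevel with slopes tending to zero. Along a subsequence, $t_j$ converges and $u_j$ converges in $L^4$. Then
$$-\Delta u_j=G(t_j,u_j)-u_j^3+u_j+\ell(t_j)$$
converges in $H^{-1}$, so $u_j$ converges in $H^1_0$. For analytic $\ell$, Theorem C(b) applies. ∎

## 6. Sharpness

### Example 1: a viscous limit with diffuse dissipation

*There is an energy with exactly two critical points at each time and $\mathcal H^2(\mathbf C)<\infty$, whose flows converge everywhere to a DV solution with $\mu=\frac12\,dt$.*

In particular, the hypotheses of (K1) and (K2) do not imply atomicity. The construction modifies a continuum of relays, as in the Preisach model.

Let $T=\frac12$ and $H=L^2(0,1)\times\mathbb R$. Let $\mathcal K$ be the compact convex set of nonincreasing functions $w:(0,1)\to[0,1]$. On $\mathcal D=\mathcal K\times[0,1]$, put
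$$E_t(w,y)=\int_0^1\big(-\tfrac12w^2+(x-t-y)w\big)dx+ty.$$
This continuous quadratic energy satisfies (E). Its negative gradient is $(F,\int w-t)$, where $F=w+t+y-x$ is strictly decreasing in $x$.

Criticality in $w$ means that $w$ is the projection of $w+F$ onto $\mathcal K$. Since $w+F$ is decreasing, that projection is its pointwise truncation to $[0,1]$. Hence $w=1_{(0,a)}$, with $a=1$ or $a\ge t+y$. If $a>t$, criticality in $y$ forces $y=1$, and so $a=1$. If $a\le t$, then $a=t$ and $y=0$. Both points are critical, so
$$C(t)=\{(1_{(0,t)},0),\ (1,1)\}.$$
Since $\|1_{(0,t)}-1_{(0,s)}\|=|t-s|^{1/2}$, we have $\mathcal H^2(\mathbf C)<\infty$.

The flow from $(0,0)$ is $y=0$ and $w_\varepsilon(t,x)=\psi_\varepsilon((t-x)_+)$, where
$$\psi_\varepsilon(r)=\min\{1,\ \varepsilon(e^{r/\varepsilon}-1)-r\}.$$
Indeed, $\varepsilon\partial_tw_\varepsilon=F$ where $0<w_\varepsilon<1$. Also $F\le0$ where $w_\varepsilon=0$, $F\ge0$ where $w_\varepsilon=1$, and $\int w_\varepsilon\le t$.

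The flows converge at every time to $(1_{(0,t)},0)$. Along the limit, $e(t)=-t/2-t^2/2$ and $p(t)=-t$. By (3), $\mu=\frac12\,dt$.

### Example 2: the regularity $C^d$ is optimal

*For $d\ge3$ there is $E\in C^{d-1}([0,1]\times\mathbb R^d)$ satisfying (E) and (C) that has a DV solution with $\mu=dt$.*

We adapt Whitney's counterexample to Sard's theorem [W]. Fix $\beta\in(d-1,d)$. By [A, §4], there is an arc $\gamma:[0,1]\to\mathbb R^d$ with $|\gamma(t)-\gamma(s)|^\beta$ comparable to $|t-s|$.

On its graph, prescribe the value $-t$ at $(t,\gamma(t))$, and prescribe zero for all derivatives in $(t,x)$ of orders $1,\dots,d-1$. Since $\beta>d-1$, this is a Whitney jet. Whitney's extension theorem gives a $C^{d-1}$ extension that is $C^\infty$ off the graph. Use a cutoff to make it equal to $|x|^2$ for large $|x|$. The resulting energy satisfies (E).

Each $E_t$ is $C^\infty$ away from one point, so (C) holds. The continuous curve of critical points $u=\gamma$ has $e(t)=-t$ and $p=0$. It is a DV solution with $\mu=dt$. We do not claim that this solution is a limit of flows.

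### Example 3: compactness fails for smooth energies

*There are $E\in C^\infty([0,1]\times\mathbb R)$, convex in $u$ and satisfying (E), and a well-prepared sequence with no almost everywhere convergent subsequence.*

Construct a symmetric Cantor set $\Gamma\subset[0,1]$ of positive measure, removing $2^{n-1}$ middle gaps at stage $n$. Choose smooth functions $a_n\ge0$ supported in the gaps of stage $n$, with integral $m_n>0$ over each gap. Let $m_n$ decrease so fast that
$$\|a_n\|_{C^n}\le2^{-n},\qquad\sum_{j>n}2^jm_j\le m_n/n^2.$$
Let $V\ge0$ be smooth and convex, zero on $[-1,1]$, and of quadratic growth. Put
$$E_t(u)=V(u)+\tfrac12\sum_na_n(t)\,(u-(-1)^n)^2,\qquad\varepsilon_n=m_n/n,\qquad u_{\varepsilon_n}(0)=0.$$

The flow $u_{\varepsilon_n}$ stays in $[-1,1]$. Crossing a gap of stage $j\le n$ multiplies its distance to $(-1)^j$ by at most $e^{-n}$. All gaps of later stages together move it by at most $2/n$.

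For $t\in\Gamma$, let $b_n(t)$ be $0$ or $1$ according to whether $t$ lies in the left or right subinterval at stage $n$. Then
$$u_{\varepsilon_n}(t)=\begin{cases}(-1)^n+O(1/n)&\text{if }b_n=1,\\(-1)^{n-1}+O(1/n)&\text{if }(b_{n-1},b_n)=(1,0).\end{cases}$$
Under normalized Lebesgue measure on $\Gamma$, the digits $b_n$ are independent and uniform. Any subsequence has a further subsequence of indices of one parity. Along it, by the Borel–Cantelli lemma, both cases occur infinitely often for almost every $t\in\Gamma$. So every subsequence diverges almost everywhere on $\Gamma$.

## References

[A] P. Assouad, *Plongements lipschitziens dans $\mathbb R^n$*, Bull. Soc. Math. France 111 (1983).

[AFKS] S. Almi, M. Fornasier, J. Klemenc, A. Scagliotti, *Balanced quasistatic evolutions of critical points in metric spaces*, arXiv:2506.09812.

[AR] V. Agostiniani, R. Rossi, *Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case*, J. Differential Equations 263 (2017).

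[ARS] V. Agostiniani, R. Rossi, G. Savaré, *Singularly perturbed gradient flows and evolution of critical points in infinite dimensions*, arXiv:2603.17458.

[B] S. M. Bates, *Toward a precise smoothness hypothesis in Sard's theorem*, Proc. Amer. Math. Soc. 117 (1993).

[DD] A. Daniilidis, D. Drusvyatskiy, *Sweeping by a tame process*, Ann. Inst. Fourier 67 (2017).

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[K] K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier 48 (1998).

[KP] K. Kurdyka, A. Parusiński, *Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture*, Adv. Stud. Pure Math. 43 (2006), 137–177.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[P] S. I. Pohožaev, *On the set of critical values of functionals*, Mat. Sb. 75 (1968).

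[S] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[W] H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).

[Y] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983).

[Z] C. Zanini, *Singular perturbations of finite dimensional gradient flows*, Discrete Contin. Dyn. Syst. 18 (2007).
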